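\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rs}{{\rm rs}}
\newcommand{\str}{{\rm str}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Finite presentation]{Finite presentation of the regular singular fundamental group}
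\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected scheme of finite type over an algebraically closed field $k$ of characteristic $p>0$. Its tame fundamental group is the group of components of a pro-algebraic group, the Tannaka group of the regular singular stratified bundles on $X$. We show that this whole pro-algebraic group is finitely presented over any algebraically closed extension of $k$ having at least the cardinality of the continuum. The bound on the cardinality is optimal. Neither smoothness nor a good compactification is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This note establishes a finiteness property of the group which governs linear differential equations with regular singularities in characteristic $p>0$.

For a smooth connected complex variety $X$, the discrete group $\pi_1(X(\C))$ has a finite presentation, and two algebraically defined groups inherit it. One is its profinite completion, the \'etale fundamental group. The other is its pro-algebraic completion, which by \cite{Del70} is the Tannaka group of the regular singular connections. The first is just the group of components of the second.

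Over an algebraically closed field $k$ of characteristic $p>0$ both groups have analogs, but no discrete group stands behind them. Esnault, Shusterman and Srinivas showed that the tame fundamental group $\pi_1^t(X)$ is nevertheless finitely presented when $X$ is the complement of a normal crossings divisor in a smooth projective variety \cite[Theorem~1.1]{ESS22}. This was extended to proper schemes in \cite{LSS24}, to proper stacks in \cite{CM26}, and to schemes of finite type admitting a suitable desingularization in \cite[Theorem~2.6.3]{AHLS26}. These results concern finite monodromy. We treat the second group.

By a pro-algebraic group we mean an affine group scheme over an algebraically closed field $K$. Subgroups are closed, and quotient maps are faithfully flat. Let $\Phi_d$ be the pro-algebraic completion over $K$ of the free group on $d$ letters. We call $G$ \emph{finitely generated} if it is a quotient of some $\Phi_d$. We call it \emph{finitely presented} if moreover the kernel can be taken to be the smallest normal subgroup containing finitely many given elements of $\Phi_d(K)$. As $\pi_0(\Phi_d)$ is free profinite of rank $d$, a finite presentation of $G$ yields one of the profinite group $\pi_0(G)$.

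A \emph{stratified bundle} $E$ on a scheme of characteristic $p$ is a sequence of vector bundles $(E_m)_{m\ge0}$ with isomorphisms $F^*E_{m+1}\cong E_m$, where $F$ is the absolute Frobenius. On a smooth variety these are the $\sO$-coherent $\mathcal D$-modules \cite[Theorem~1.3]{Gie75}. On a connected $k$-scheme $X$ of finite type they form a Tannakian category, with a fibre functor $\omega_x$ for each $x\in X(k)$, see \cite{dS07}, \cite[\S2]{LZ25}. We write $\pi^{\str}(X)$ for its group.

A \emph{loop} of $X$ is a $k$-morphism $\Spec k'((t))\to X$, where $k'\supset k$ is algebraically closed. A stratified bundle is \emph{split} if it is a direct sum of objects of rank one. It is \emph{regular singular} if its pullback to every loop is split. This is Gieseker's notion if $X$ has a good compactification, and it is no condition if $X$ is proper. Other possible definitions are covered in Section~\ref{sec:rmk}. The regular singular bundles define a quotient $\pi^{\rs}(X)$ of $\pi^{\str}(X)$, and
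\[ \pi_0(\pi^{\rs}(X))=\pi_1^t(X). \]
Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $X$ be a connected scheme of finite type over an algebraically closed field $k$ of characteristic $p>0$. Let $K\supset k$ be an algebraically closed field with $|K|\ge 2^{\aleph_0}$. Then the pro-algebraic group $\pi^{\rs}(X)_K$ is finitely presented.
\end{thm}

Extension of scalars does not change $\pi_0$. So Theorem~\ref{thm:main} contains, for every $k$, the theorem of \cite{ESS22} and the extensions to schemes quoted above, with no desingularization hypothesis. Its main content is the control of the identity component. For instance, if $k$ is at least as large as $\C$ we may take $K=k$. The regular singular bundles then form a full tensor subcategory of the representations of a free group of finite rank $d$, cut out by finitely many relations. In particular all their monodromy groups, whatever the rank of the bundle, have a dense subgroup with $d$ generators. The condition on $K$ is necessary, already for $X=\G_m$. The presentation we construct is not canonical, and we do not minimize its size.

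The proof in \cite{ESS22} starts from Lubotzky's characterization of finitely presented profinite groups by the growth of $H^2$ \cite[Theorem~0.3]{Lub01}. We establish a pro-algebraic counterpart. Call $G$ \emph{perfect} if Frobenius is bijective on $\sO(G)$. For a representation $V$ let $H^i(G,V)$ be Hochschild cohomology. For a finite $\pi_0(G)$-module $M$ let $H^2(G,M)$ be the group of classes of extensions of $G$ by $M$.

\begin{thm}\label{thm:crit}
Let $G$ be a perfect pro-algebraic group over an uncountable algebraically closed field $K$ of characteristic $p$. Then $G$ is finitely presented if and only if the following hold for some integer $C\ge0$.
\begin{itemize}
\item[(a)] $\pi_0(G)$ is finitely generated and $\dim_K\sO(G)\le|K|$.
\item[(b)] $\dim H^i(G,V)\le C\cdot\dim V$ for $i=1,2$ and all irreducible representations $V$.
\item[(c)] $\dim H^2(G,M)\le C\cdot\dim M$ for all primes $\ell\ne p$ and all finite $\F_\ell$-representations $M$ of $\pi_0(G)$.
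\end{itemize}
\end{thm}

Let us describe how the conditions are verified. In the presence of a good compactification, Gieseker \cite{Gie75} and Kindler \cite{Kin15} construct logarithmic extensions of $E$. From them we obtain extensions $\bar E_m$ of all the $E_m$, and we compare group cohomology with $\varprojlim_m H^i(\bar E_m)$. In the proper case this limit goes back to Ogus \cite{Ogu75}; see \cite{Yi25} for boundedness, and \cite{BHT25} for the comparison on projective curves. We bound it linearly in the rank by adapting the coherent estimate of \cite[\S4]{ESS22}. The boundedness of the family of the $\bar E_m$, exploited in the projective case in \cite{EM10}, gives the cardinality in (a).

For (c) we embed $H^2(G,M)$ in \'etale cohomology by lifting torsors, and then estimate as in \cite[\S3]{ESS22}.

For general $X$ we descend along an alteration, as is done for covers in \cite{LSS24} and \cite{AHLS26}. This only reaches a larger group $\Pi$, that of the bundles which become regular singular upstairs. We finish by showing that the wild inertia of all loops accounts for only finitely many conjugacy classes in $\Pi$. They are indexed by connected components of fixed loci of automorphisms of $p$-power order, in the spirit of the numerical tameness of \cite{KS10}.

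\section{The criterion for finite presentation}

In this section we prove Theorem~\ref{thm:crit}, and $K$ is as in its statement.

A torsor under a pro-algebraic group over an algebraically closed field has a rational point \cite{Wib22}. Hence quotient maps are onto on rational points, and any two fibre functors on a neutral Tannakian category are isomorphic. In particular, a homomorphism to a product of smooth algebraic groups is onto on rational points once it is so for each finite subproduct.

A group is perfect exactly when the twist $V\mapsto V^{(p)}$, which raises matrix coefficients to the $p$-th power, is an autoequivalence of its category of representations (see \cite[\S4]{DW23}). So $\Phi_d$ is perfect. Perfect groups are reduced. Their reduced subgroups are perfect, and so are the kernels of homomorphisms between them.

Below, a \emph{simple} group is a finite non-abelian simple group or an adjoint simple algebraic group. In both cases the rational points form a non-abelian simple abstract group.

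\begin{claim}\label{claim:elem}
Let $N$ be a reduced pro-algebraic group with $\dim\sO(N)\le|K|$.
\begin{itemize}
\item[(i)] There is $u\in N(K)$ with $\chi(u)\ne1$ for all characters $\chi$ of infinite order.
\item[(ii)] Among the quotient maps from $N$ to simple groups, choose one map $N\to S_i$ for each kernel in $N(K)$. There are at most $|K|$ of them, and $N(K)\to\prod_iS_i(K)$ is onto.
\item[(iii)] A non-trivial commutative unipotent normal subgroup $A$ of an algebraic group has a non-zero equivariant homomorphism to an irreducible representation.
\end{itemize}
\end{claim}

\begin{proof}
There are at most $|K|$ homomorphisms $N\to GL_n$. So if $\Xi$ is the character group, $\Xi\otimes\Q$ embeds in $K^\times$. This gives a point of the diagonalizable quotient of $N$ dual to $\Xi$, and any lift satisfies (i). Goursat's lemma gives (ii). For (iii), take an irreducible subrepresentation $W$ of $\Hom(A,\G_a)\subset\sO(A)$ and the evaluation map $A\to W^\vee$.
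\end{proof}

\begin{lem}\label{lem:detect}
Let $N$ be a reduced normal subgroup of a perfect group $G$. Suppose that to each irreducible $V$ is attached a subspace $W_V\subset\Hom_G(N,V)$ of dimension at most $c\cdot\dim V$, compatibly with isomorphisms, and that Frobenius maps $W_V$ onto $W_{V^{(p)}}$. Then there are $u_1,\dots,u_c\in N(K)$ such that every $\phi$ in any $W_V$ which kills all the $u_j$ has finite image.
\end{lem}

\begin{proof}
If $G^0$ acts trivially on $V$, then $V$ is defined over a finite field $\F_q$. Along with $\phi$, the space $W_V$ then contains the coordinatewise powers $\phi^{q^a}$. A linear relation among them shows that $\phi$ has finite image.

So we only consider those $V$ on which $G^0$ acts non-trivially. The twists $V^{(p^e)}$, $e\in\Z$, of such a $V$ are pairwise non-isomorphic. Otherwise all characteristic polynomials would be defined over one finite field. Then $G^0$ would act unipotently, hence trivially.

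Pick one $V$ in each class modulo twists, and a basis $\phi_{V,1},\dots,\phi_{V,n_V}$ of $W_V$. We claim that $N\to\prod_VV^{n_V}$ is onto. If not, its image $A$ in some finite subproduct $\mathbf V$ is a proper reduced $G$-stable subgroup. The additive polynomials vanishing on $A$ form a non-zero subrepresentation of
\[ \Hom(\mathbf V,\G_a)=\bigoplus_{V,\ e\ge0}\big((V^{n_V})^\vee\big)^{(p^e)}. \]
The summands are the isotypic components, so the subrepresentation meets one of them. As $A$ is reduced, its projection to some $V^{n_V}$ is killed by a non-zero linear form. The projection thus spans a proper subrepresentation. By Schur's lemma this contradicts the independence of the $\phi_{V,i}$.

Since $n_V\le\dim V^c$, we may now choose the $u_j$ so that, for each chosen $V$, the $n_V$ vectors $(\phi_{V,i}(u_1),\dots,\phi_{V,i}(u_c))\in V^c$ are linearly independent. Then no non-zero element of $W_V$, or of its twists, kills all the $u_j$.
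\end{proof}

\begin{prop}\label{prop:gen}
Let $G$ be perfect and satisfy {\rm(a)} and {\rm(b)}. If $\pi_0(G)$ has $d_0$ generators, then $G$ is a quotient of $\Phi_d$ for $d=d_0+C+3$.
\end{prop}

\begin{proof}
Apply Claim~\ref{claim:elem} to $G^0$, obtaining $u$ and the $S_i$. Fix a maximal torus $T_i\subset S_i$. Only finitely many smooth connected subgroups contain it \cite[13.20]{Bor91}, and the union of all maximal tori is dense. So $S_i$ is generated by $T_i$ and a second maximal torus $T_i'$. By (i), each of $\prod T_i$ and $\prod T_i'$ has a dense cyclic subgroup. By (ii), we can lift generators to $v,v'\in G^0(K)$.

If $Q$ is a reductive quotient of $G^0$, the closure of $\langle u,v,v'\rangle$ in $Q$ maps onto the adjoint group of $Q$, hence contains $[Q,Q]$. It also maps onto the torus $Q/[Q,Q]$. So it is $Q$.

Let $U\subset G$ be the limit of the unipotent radicals of the algebraic quotients of $G$. It is connected and reduced, and it maps onto each of them. Apply Lemma~\ref{lem:detect} to the images $W_V$ of $H^1(G,V)\to\Hom_G(U,V)$, obtaining $u_1,\dots,u_C$. Let $H$ be the closure of the group generated by $u,v,v'$, the $u_j$, and lifts of the generators of $\pi_0(G)$.

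Suppose $H\ne G$. Take an algebraic quotient $\bar G$ of least dimension in which the image $\bar H$ is proper. We have seen that $\bar H\cdot R_u(\bar G)=\bar G$. Let $A$ be the last non-trivial term of the derived series of $R_u(\bar G)$. By minimality $\bar HA=\bar G$, so the scheme-theoretic intersection $\bar H\cap A$ is normal. Dividing by it, we may assume $\bar G=A\rtimes\bar H$ with $A\ne1$. Take $\psi:A\to V$ as in (iii). Then $ah\mapsto\psi(a)$ is a cocycle which vanishes on $H$ but not on $U$. This contradicts the choice of the $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $\Phi=\Phi_d\to G$ be a quotient map. Its kernel $R$ is perfect. For $A$ a representation or a finite module of $G$, push-out of extensions gives an exact sequence
\begin{equation}\label{eq:rel}
Z^1(\Phi,A)\to\Hom_\Phi(R,A)\to H^2(G,A)\to0.
\end{equation}
The surjectivity holds because $\Phi\to G$ lifts to any extension. Moreover $Z^1(G,A)\subset Z^1(\Phi,A)\subset A^d$. If $R$ is normally generated by $e$ points, the middle term embeds in $A^e$. Together with $\dim\sO(\Phi)\le|K|$, this shows that (a), (b), (c) are necessary.

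Conversely, assume them, and take $d$ from Proposition~\ref{prop:gen}. Put $c=d+C$. By \eqref{eq:rel},
\[ \dim\Hom_\Phi(R,A)\le c\cdot\dim A \]
for $A$ as in (b) or (c). By d\'evissage this holds for all representations of $G$. It also holds for $\F_p$-representations $M$ of $\pi_0(G)$, since $\Hom_\Phi(R,M)\otimes K\subset\Hom_\Phi(R,M\otimes K)$. Note that $R$ acts trivially on any irreducible $\Phi$-module receiving a non-zero equivariant homomorphism from $R$. We choose $2c+2$ elements of $R(K)$.
\begin{itemize}
\item[(1)] One element as in Claim~\ref{claim:elem}(i).
\item[(2)] One element which is non-trivial in every simple quotient of $R$, by Claim~\ref{claim:elem}(ii).
\item[(3)] The $c$ elements of Lemma~\ref{lem:detect} for $W_V=\Hom_\Phi(R,V)$.
\item[(4)] A further $c$ elements, such that no non-zero equivariant homomorphism from $R$ to a finite irreducible module kills all of them.
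\end{itemize}
To find (4) we argue as in the profinite case. For each finite irreducible $M$ take a basis of $\Hom_\Phi(R,M)$ over ${\rm End}_\Phi(M)$, of size $n_M$. The resulting map $R\to\prod_MM^{n_M}$ is onto by semisimplicity. As $M^c$ contains $n_M$ vectors independent over ${\rm End}_\Phi(M)$, we conclude as at the end of Lemma~\ref{lem:detect}.

Suppose these elements do not normally generate $R$. Then they all die in an algebraic quotient of $\Phi$ in which $R$ has a non-trivial smooth image $\bar R$. By (2), $\bar R$ has no simple quotient, so it differs from its derived group. Dividing by the latter, we may assume that $\bar R$ is commutative. It is connected by (4), and then unipotent by (1). Now Claim~\ref{claim:elem}(iii) gives an equivariant homomorphism with infinite image, contradicting (3).
\end{proof}

\section{The regular singular fundamental group of a variety with a good compactification}

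The aim of this section is to obtain (b), and the cardinality in (a), when there is a good compactification. We begin with the local theory, which is valid over any algebraically closed field.

Let $A=k[[t_1,\dots,t_n]]$, with maximal ideal $\fm$, and $B=A[1/t_1\cdots t_s]$. Over $B$, or over a smooth variety with coordinates $t_i$, we view a stratified bundle as a chain $E_0\supset E_1\supset\cdots$ with $E_0=\sO\otimes_{\sO^{p^m}}E_m$. The divided derivatives $\partial_i^{[a]}$ with $0<a<p^m$ act through the first factor, and $E_m$ is their common kernel. Set $\delta_i^{[a]}=t_i^a\partial_i^{[a]}$. For fixed $i$ these operators span the algebra of locally constant functions $\Z_p\to\F_p$, with $\delta_i^{[a]}$ corresponding to $x\mapsto\binom xa$. So a finite dimensional module over them is a sum of weight spaces, with weights in $\Z_p$. Multiplication by $t_i$ raises the $i$-th weight by one.

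For $\alpha\in\Z_p^s$ let $\sL_\alpha=Bt^\alpha$, where the symbol $t^\alpha$ has weight $(\alpha,0)\in\Z_p^n$. With the rule $t^{\alpha+b}=t^bt^\alpha$ for $b\in\Z^s$, this stratified bundle depends only on $\alpha$ modulo $\Z^s$, and $\sL_\alpha\otimes\sL_\beta=\sL_{\alpha+\beta}$. For distinct classes $\alpha$ the $\sL_\alpha$ are non-isomorphic simple objects, with endomorphism ring $k$. Over $k((t))$ they are all the objects of rank one \cite{MvdP03}. On direct sums of the $\sL_\alpha$ we have the fibre functor
\[ \Psi(E)=\bigoplus_{\alpha\in(\Z_p/\Z)^s}\Hom(\sL_\alpha,E). \]
Let a finite $p$-group $P$ act on the $k$-algebra $A$, preserving each of the ideals $(t_1),\dots,(t_s)$. For $g\in P$ and $i\le s$ the unit $u_i=g(t_i)/t_i$ lies in $1+\fm$. The formula $g(t^\alpha)=\prod u_i^{\alpha_i}\cdot t^\alpha$ makes $\sL_\alpha$ equivariant. This is its only equivariant structure, as $\Hom(P,k^\times)=1$. So if $E$ is equivariant, $P$ acts on $\Psi(E)$, compatibly with tensor products.

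\begin{claim}\label{claim:wild}
Let $L'$ be a finite Galois extension of $L=k((t))$, with group $I$ and wild inertia group $P$. Let $E$ be a stratified bundle over $L$ such that $E_{L'}$ is split. Then $E$ is split if and only if $P$ acts trivially on $\Psi(E_{L'})$.
\end{claim}

\begin{proof}
Pullback multiplies $\alpha$ by $[L':L]$, and $\Z_p/\Z$ is divisible. So every $\sL_\alpha$ over $L'$ comes from $L$, and we can write $E_{L'}=\bigoplus W_\alpha\otimes\sL_\alpha$ equivariantly, for representations $W_\alpha$ of $I$. By Galois descent, $E$ is split exactly when each $W_\alpha$ is a sum of characters. As $I/P$ is cyclic of order prime to $p$, this means that $P$ acts trivially.
\end{proof}

For the rest of the section, $j:Y\hookrightarrow\bar Y$ is a \emph{good compactification}: $\bar Y$ is smooth, projective and connected of dimension $n$, and $D=\bar Y\setminus Y$ is a strict normal crossings divisor. A \emph{chart} is an affine open with \'etale coordinates $t_i$ in which $D=\{t_1\cdots t_s=0\}$. Its \emph{logarithmic operators} are the $\delta_i^{[a]}$ for $i\le s$ and the $\partial_i^{[a]}$ for $i>s$. Each $y\in\bar Y(k)$ gives rings $A=\hat\sO_y$ and $B$ as above.

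Fix a set $\tau\subset\Z_p$ of representatives of $\Z_p/\Z$, with $0\in\tau$. A vector bundle $\bar E$ on $\bar Y$ extending $E_0$ is a \emph{canonical extension} of $E$ if at each $y$ there are $k$-vector spaces $W_\alpha$ with
\begin{equation}\label{eq:can}
E\otimes B=\bigoplus_{\alpha\in\tau^s}W_\alpha\otimes\sL_\alpha,\qquad \bar E\otimes A=\bigoplus_{\alpha\in\tau^s}W_\alpha\otimes At^\alpha .
\end{equation}
A change of coordinates replaces $(\sL_\alpha,At^\alpha)$ by an isomorphic pair, so $\bar E$ is unique. The following is essentially contained in \cite[\S3]{Gie75} and \cite[\S5]{Kin15}. We give a proof suited to our definition.

\begin{prop}\label{prop:can}
For a stratified bundle $E$ on $Y$, the following are equivalent.
\begin{itemize}
\item[(1)] $E$ is regular singular.
\item[(2)] On each chart of some covering, $E_0$ has a coherent reflexive extension $\bar E$, stable under the logarithmic operators, such that for $i\le s$ the $i$-th weights of $\bar E/t_i\bar E$ at the generic points of $\{t_i=0\}$ lie in $\tau$.
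\item[(3)] $E$ has a canonical extension.
\end{itemize}
Any extension as in {\rm(2)} is the canonical one.
\end{prop}

\begin{proof}
Assume (1). Write the completed local ring at a generic point of $\{t_1=0\}$ as $\kappa[[t_1]]$, with $k(t_2,\dots,t_n)\subset\kappa$. As $E$ is split over $\bar\kappa((t_1))$, it has there a lattice stable under the $\delta_1^{[a]}$. Intersecting, we get one over $\kappa((t_1))$. This lattice has a basis of weight vectors, obtained by lifting from its finite dimensional quotients. Multiplying them by powers of $t_1$, we move their weights into $\tau$. For $\alpha\in\tau$, the weight space of $\alpha$ in $E_0\otimes\kappa((t_1))$ is then the $\kappa$-span of the basis vectors of that weight. The operators in the other variables commute with the $\delta_1^{[a]}$. So they preserve these weight spaces, and hence the lattice spanned by the new basis. Doing this at each generic point of $D$ in the chart defines a reflexive extension as in (2).

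Assume (2), and centre the coordinates at $y$. The $\delta_i^{[a]}$, $i\le n$, commute and preserve the $\fm$-adic filtration of $\bar E\otimes A$. So a basis of $\bar E/\fm\bar E$ lifts to weight vectors of $\bar E\otimes A$. Let $e$ be one of them, of weight $\beta$. For $i>s$ and $a>0$ we have $\binom{\beta_i}ae=t_i^a\partial_i^{[a]}e\equiv0$ modulo $\fm$, so $\beta_i=0$. For $i\le s$ the sheaf $\bar E/t_i\bar E$ is torsion free on $\{t_i=0\}$, so $\beta_i\in\tau$. Let $W_\alpha$ be the $k$-span of the lifts of weight $(\alpha,0)$. Then $\bigoplus W_\alpha\otimes At^\alpha\to\bar E\otimes A$ is onto. It is injective because the $\sL_\alpha$ are simple and distinct, with endomorphism ring $k$. This is \eqref{eq:can}, and the local extensions glue by uniqueness. So (3) holds. That (3) implies (2) is seen on completions.

Finally, (2) persists over any algebraically closed $k'\supset k$, hence so does \eqref{eq:can}. As $\bar Y$ is proper, every loop factors through the ring $B$ at a point of $\bar Y(k')$. Thus (2) implies (1).
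\end{proof}

Let $E$ be regular singular of rank $r$. Put $\bar E_m=\bar E\cap j_*E_m$, on which $f\in\sO_{\bar Y}$ acts by $f^{p^m}$. By \eqref{eq:can} its completion at $y$ is
\begin{equation}\label{eq:Em}
\bigoplus_\alpha W_\alpha\otimes A^{p^m}t^{\alpha+b},\qquad b\equiv-\alpha\bmod p^m,\quad 0\le b_i<p^m.
\end{equation}
Hence $\bar E_m$ is a vector bundle of rank $r$. Its formation is exact in $E$, and commutes with restriction to smooth divisors transversal to the strata of $D$. Moreover
\begin{equation}\label{eq:sand}
\bar E(-p^mD)\subset F^{m*}\bar E_m\subset\bar E.
\end{equation}
We set $\HH^i(Y,E)=\varprojlim_mH^i(\bar Y,\bar E_m)$, with $k$ acting as it does on $\bar E$. The terms are finite dimensional, so this is a $\delta$-functor. We shall use the following standard remark twice.

\begin{claim}\label{claim:delta}
Let $(T^i)$ be a $k$-linear $\delta$-functor on the finite dimensional representations of $G$, with $T^0=H^0(G,-)$. Suppose that each class in $T^1(V)$ dies under some injection $V\to V'$. Then $H^1(G,V)=T^1(V)$ and $H^2(G,V)\subset T^2(V)$.
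\end{claim}

\begin{proof}
Extend $T^i$ to all representations by direct limits. Then $T^1$ vanishes on injectives, so $T^1=H^1(G,-)$. For $V\subset I$ with $I$ injective, $H^2(G,V)=T^1(I/V)\subset T^2(V)$.
\end{proof}

\begin{prop}\label{prop:good}
There is a constant $C$ such that $\dim H^i(\pi^{\rs}(Y),E)\le C\cdot r$ for $i\le2$ and all regular singular $E$ of rank $r$.
\end{prop}

\begin{proof}
We first check that Claim~\ref{claim:delta} applies to $\HH^i$. A class $(c_m)\in\HH^1(Y,E)$ gives extensions $0\to\bar E_m\to\sE_m\to\sO\to0$ and morphisms of extensions $F^*\sE_{m+1}\to\sE_m$. On $Y$ they define a stratified bundle $E'\supset E$. On a chart, choose lifts $s_m\in\sE_m$ of $1$. Then $s_0-s_m\in\bar E$, and the logarithmic operators with $0<a<p^m$ kill $s_m$. So these operators send $s_0$ into $\bar E$. Thus $\sE_0$ satisfies Proposition~\ref{prop:can}(2), the only new weight being $0$. Therefore $E'$ is regular singular and $\sE_m\subset\bar E'_m$. As $c_m$ dies in $H^1(\sE_m)$, the class dies in $\HH^1(Y,E')$.

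It remains to bound $\HH^i(Y,E)$, which is zero for $i>n$. Let $\bar Z$ be a smooth ample divisor transversal to the strata of $D$, and $Z=\bar Z\cap Y$. The transition map $\bar E_{m+e}(-\bar Z)\to\bar E_m(-\bar Z)$ factors through $\bar E_m(-p^e\bar Z)$. For large $e$ this bundle has no cohomology in degrees $<n$. Hence
\begin{equation}\label{eq:lef}
\HH^i(Y,E)\to\HH^i(Z,E)
\end{equation}
is injective for $i<n$ and bijective for $i<n-1$. So we may assume $i=n\ge1$.

Let $\omega$ be the canonical bundle. Choose a very ample $\sB$ such that $\sA=\sB\otimes\omega^{-1}(-D)$ is ample. Let $\bar Y=Z_0\supset\dots\supset Z_n$ be successive general sections by members of $|\sB|$. By \eqref{eq:sand} we have a map
\[ F^{m*}(\bar E_m^\vee\otimes\omega\otimes\sB^{-1})\to\bar E^\vee\otimes\sA^{-p^m}. \]
It is an isomorphism off $D$, so it stays injective on each $Z_a$. For $a<n$ and $m$ large, the target has no sections on $Z_a$. Therefore
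\begin{equation}\label{eq:van}
H^0(Z_a,\bar E_m^\vee\otimes\omega\otimes\sB^{-1})=0\qquad(a<n,\ m\gg0).
\end{equation}
So the sections of $\bar E_m^\vee\otimes\omega$ restrict injectively to the finite set $Z_n$. By Serre duality, $\dim H^n(\bar Y,\bar E_m)\le r\cdot c_1(\sB)^n$ for large $m$. The same bound holds for the limit.
\end{proof}

\begin{prop}\label{prop:card}
There are at most $\max(|k|,2^{\aleph_0})$ isomorphism classes of regular singular bundles on $Y$.
\end{prop}

\begin{proof}
By \eqref{eq:lef} in degree $0$, restriction to $Z$ is fully faithful if $n\ge2$. So we may assume that $Y$ is a curve. Call a subfield of $k$ \emph{small} if it is algebraically closed and of finite transcendence degree over $\F_p$. There are at most $|k|$ small subfields, and each is countable. It thus suffices to show that every $E$ is defined over a small field.

Let $Y'\subset Y$ be a dense affine open. Choose a small field $k_0$ over which $\bar Y$, $D$, $Y'$, $\sB$ and $\bar E$ are defined. The $k$-subspace $E_m(Y')\subset E_0(Y')$ has a smallest field of definition $k_m\supset k_0$. As $E_m=\sO^{p^m}E_{m+1}$, we have $k_m\subset k_{m+1}$. We must bound the transcendence degree of $k_m$ for large $m$.

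By \eqref{eq:van} we have $H^1(\bar E_m\otimes\sB)=0$, and by \eqref{eq:sand} the degree of $\bar E_m$ is bounded. So these bundles occur in one Quot scheme of finite type over $k_0$. Each of them, and with it $F^{m*}\bar E_m$, is therefore defined over a field of bounded transcendence degree.

By \eqref{eq:Em}, at a point of $D$ the lattice $\bar E\supset F^{m*}\bar E_m$ is spanned by elements $t^{-b_i}\otimes f_i$, where $(f_i)$ is a basis of $\bar E_m$ and $0\le b_i<p^m$. It depends only on the $b_i$ and on the values of the $f_i$ in the fibre of $\bar E_m$. So after adjoining $r^2\deg D$ further elements, the inclusion $F^{m*}\bar E_m\subset\bar E$ has a model. Identifying its target with our fixed model of $\bar E$ requires at most $\dim{\rm End}(\bar E)$ more elements, because $\Hom$ commutes with field extension. The algebraic closure of the field so obtained contains $k_m$.
\end{proof}

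We write $\Psi_y(E)=\Psi(E\otimes B)$ for $y\in\bar Y(k)$.

\begin{lem}\label{lem:const}
Let $g$ be an automorphism of $(\bar Y,D)$ of $p$-power order which preserves each component of $D$ meeting the fixed locus $\bar Y^g$. Let $E$ be regular singular and $\langle g\rangle$-equivariant. Then the set of $y\in\bar Y^g(k)$ such that $g$ acts trivially on $\Psi_y(E)$ is open and closed.
\end{lem}

\begin{proof}
Let $S$ be the reduced fixed locus. By uniqueness $\bar E$ is equivariant, so $g$ induces an automorphism $\theta$ of the vector bundle $\bar E|_S$. Near $y$, the product of the conjugates $g^a(u_i)$ of $u_i=g(t_i)/t_i$ over $\langle g\rangle$ is $1$. So $u_i|_S$ is a root of unity of $p$-power order, hence equals $1$. In the basis \eqref{eq:can}, $\theta$ is therefore given on the formal neighbourhood of $y$ in $S$ by a constant matrix, that of $g$ on $\Psi_y(E)$. Our set is thus the closed set where $\theta(y)=1$, and $\theta=1$ near each of its points.
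\end{proof}

\section{The part of Theorem~\ref{thm:main} prime to $p$}

From now on $X$ is as in Theorem~\ref{thm:main}. Take a finite affine open covering of $X$, and alter the reduced irreducible components of its members \cite[Theorem~4.1]{dJ96}. We obtain $h:Y\to X$, a proper surjection followed by an open covering, such that each connected component of $Y$ has a good compactification. We fix any such $h$, and let $Y_a$ be the $(a+1)$-fold fibre product of $Y$ over $X$.

Let $\sT$ be the Tannakian category of those stratified bundles $E$ on $X$ for which $h^*E$ is regular singular, and let $\Pi$ be its group. So we have quotient maps
\[ \pi^{\str}(X)\to\Pi\to\pi^{\rs}(X). \]
The aim of this section is to verify (c) for $\Pi_K$.

Let $X^{(m)}$ be $X$ with its $k$-structure twisted so that $F:X^{(m)}\to X^{(m+1)}$ is a $k$-morphism. By Tannaka duality, a homomorphism from $\pi^{\str}(X)$ to an algebraic group $H$ amounts to $H$-torsors $P_m$ on $X^{(m)}$, isomorphisms $F^*P_{m+1}\cong P_m$, and a point of $P_0$ over the base point. For $H$ finite \'etale this is just a pointed $H$-torsor, since Frobenius does not change the \'etale site. Thus $\pi_0(\pi^{\str}(X))=\pi_1(X)$. By Claim~\ref{claim:wild}, $\pi_0(\pi^{\rs}(X))$ classifies the covers which are tame along all loops. We call these tame; see \S\ref{ss:defs} for the comparison with curve-tameness. Likewise $\pi_0(\Pi)$ classifies the covers whose pullback to $Y$ is tame.

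\begin{lem}\label{lem:fg}
The group $\Pi$ is perfect, and $\pi_0(\Pi)$ is finitely generated.
\end{lem}

\begin{proof}
The twist $V^{(p)}$ is the image of the symmetric tensors of $V^{\otimes p}$ in ${\rm Sym}^pV$. On stratified bundles it is therefore the functor $F^*$, compare \cite[Theorem~11]{dS07}. This is an autoequivalence which commutes with pullback and preserves ranks. So it restricts to an autoequivalence of $\sT$.

By \cite[IX, 4.12 and 5.1]{SGA1}, $\pi_1(X)$ is generated by finitely many elements together with the images of the fundamental groups of the components of $Y$. In $\pi_0(\Pi)$ these images are quotients of tame fundamental groups, which are finitely generated by \cite[Proposition~3.1]{ESS22}.
\end{proof}

\begin{lem}\label{lem:inj}
Let $M$ be a finite $\F_\ell$-representation of $\pi_0(\Pi)$, with $\ell\ne p$. Then $H^2(\Pi_K,M)$ embeds in the \'etale cohomology group $H^2(X,M)$.
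\end{lem}

\begin{proof}
We have $H^2(\Pi,M)=\varinjlim H^2(H,M)$, over the algebraic quotients $H$ of $\Pi$ acting on $M$, and similarly over $K$. Each $H$ is smooth. Interpreting extensions as gerbes identifies $H^2(H,M)$ with the \'etale cohomology group $H^2(BH,M)$. This does not change from $k$ to $K$, as $\ell\ne p$. So we may work over $k$.

Let $(P_m)$ be the torsors attached to $\Pi\to H$. Pullback along $P_0:X\to BH$ defines in the limit a linear map $H^2(\Pi,M)\to H^2(X,M)$. It sends an extension $\tilde H$ of $H$ to the gerbe of lifts of $P_0$ to $\tilde H$. Suppose this gerbe is neutral. Frobenius pullback maps the gerbe of lifts of $P_{m+1}$ to that of $P_m$. It is an equivalence, since it identifies the \'etale sites and the bands. So a lift of $P_0$ extends to a compatible system of lifts. We obtain $\rho:\pi^{\str}(X)\to\tilde H$ over $H$.

It remains to see that $\rho$ factors through $\Pi$. Let $E$ be the bundle given by a faithful representation of $\tilde H$. Let $\Delta\subset\tilde H_{k'}$ be the Tannaka group of its pullback to a loop $\Spec k'((t))\to Y$. The image of $\Delta$ in $H_{k'}$ is diagonalizable. So commutators lie in the \'etale group $M$, which forces $\Delta^0$ to be central. The group $\pi_0(\Delta)$ has order prime to $p$ and is a Galois group over $k'((t))$, so it is cyclic. Hence $\Delta$ is commutative. Being an extension of diagonalizable groups, it is diagonalizable. So $E$ is split on the loop, and $E\in\sT$.
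\end{proof}

\begin{prop}\label{prop:ell}
The group $\Pi_K$ satisfies {\rm(c)}.
\end{prop}

\begin{proof}
Let $r=\dim M$. All constants below are independent of $\ell$ and $M$. By Lemma~\ref{lem:inj} and cohomological descent \cite[V$^{\rm bis}$]{SGA4}, it suffices to bound $H^0(Y_2,M)$, $H^1(Y_1,M)$ and $H^2(Y,M)$ linearly in $r$. The first is clear.

On any $k$-scheme of finite type, a torsor under a tame $M$ is tame, because $\ell\ne p$. The tame fundamental groups of the components are finitely generated by Lemma~\ref{lem:fg}, and a cocycle is determined by its values on generators. This bounds $H^1$ linearly.

For $H^2(Y,M)$ we may assume that $Y$ is connected of dimension $n\ge2$, the case of curves being clear. Take $\bar Z$ as in the proof of Proposition~\ref{prop:good}. As $M$ is tame, $Rj_*M$ commutes with restriction to $\bar Z$ \cite[Finitude, Appendice, 1.3.3]{SGA4h}. The kernel of $H^2(Y,M)\to H^2(Z,M)$ is thus a quotient of
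\[ H^2_c(\bar Y\setminus\bar Z,Rj_*M)\cong H^{2n-2}(\bar Y\setminus\bar Z,j_!M^\vee)^\vee. \]
For $n\ge3$ this vanishes by Artin's theorem on affine schemes.

We are left with $n=2$, where we follow the proof of \cite[Proposition~3.4]{ESS22}. By the Gysin sequence, $\dim H^2(Y,M)\le r+\dim H^2(Y',M)$ for the affine surface $Y'=Y\setminus Z$. By Deligne's theorem \cite[Corollaire~2.7]{Ill81}, $\chi(Y',M)=r\chi(Y')$, and $\chi(Y')$ does not depend on $\ell$. Hence $\dim H^2(Y',M)\le r\chi(Y')+\dim H^1(Y',M)$, and the last term has already been bounded.
\end{proof}

\section{The regular singular fundamental group of a scheme of finite type}

The aim of this section is to prove Theorem~\ref{thm:main}. We first complete the study of $\Pi$. The next lemma is a special case of Bhatt's $h$-descent theorem for stratified bundles \cite[\S2]{LZ25}. It has a short direct proof.

\begin{lem}\label{lem:desc}
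Let $E$ be a stratified bundle on $X$. The groupoid of extensions of $\sO$ by $E$ satisfies effective descent along $h$. In particular, morphisms of stratified bundles descend.
\end{lem}

\begin{proof}
The assertion is clear for open coverings. So it suffices to prove it for every proper surjection $Z\to X$, with $X=\Spec R$ affine of finite type. Let $Z_\bullet$ be the \v Cech nerve. The $R$-modules $Q^i=H^i(Z_\bullet,\sO)$ are finitely generated. On perfect schemes, $\sO$ is a $v$-sheaf without higher cohomology on affines \cite[Theorem~4.1]{BS17}. So one power of Frobenius kills $Q^1$, as well as the kernel and cokernel of $R\to Q^0$.

Now $H^i(Z_\bullet,E_m)=E_m(X)\otimes_RQ^i$, with transition maps induced by Frobenius. Thus the inverse system $H^1(Z_\bullet,E_m)$ is pro-zero, and $E_m(X)\to H^0(Z_\bullet,E_m)$ is a pro-isomorphism. Consequently a stratified extension on $Z_\bullet$ splits at each level $m$, as it does on $X$. On both sides, the isomorphism classes and the automorphisms of extensions are therefore $\varprojlim^1$ and $\varprojlim$ of the system of sections. These agree. For the last assertion, note that the automorphisms of the trivial extension are the morphisms $\sO\to E$, and use internal homs.
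\end{proof}

\begin{prop}\label{prop:Pi}
The group $\Pi_K$ is finitely presented.
\end{prop}

\begin{proof}
We apply Theorem~\ref{thm:crit}. By Lemma~\ref{lem:desc}, an object $E\in\sT$ is determined by $h^*E$ and a descent datum, which lies in a finite dimensional $k$-vector space. By Proposition~\ref{prop:card}, $\sT$ has at most $|K|$ isomorphism classes. Their matrix coefficients span $\sO(\Pi)$. With Lemma~\ref{lem:fg} this gives (a), and (c) is Proposition~\ref{prop:ell}. Irreducible representations of $\Pi_K$ are defined over $k$, and cohomology commutes with extension of scalars. So it remains to prove (b) over $k$.

Let $Z$ be of finite type and $z,z'\in Z(k)$. Let $P(z,z')$ be the scheme of tensor isomorphisms $\omega_{z'}\to\omega_z$ on regular singular bundles. It is empty if $z$ and $z'$ lie in different components. For $E$ regular singular, let $C^\bullet(Z,E)$ be the Hochschild complex of this groupoid:
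\[ C^b(Z,E)=\prod_{z_0,\dots,z_b\in Z(k)}\sO\big(P(z_0,z_1)\times\dots\times P(z_{b-1},z_b)\big)\otimes\omega_{z_0}(E). \]
It is functorial in $Z$ and exact in $E$. The groupoid is equivalent to the disjoint union of the groups $\pi^{\rs}$ of the components of $Z$. So the cohomology $H^b_{\rs}(Z,E)$ of the complex is the sum of their cohomologies.

For $E\in\sT$, let $T^i(E)$ be the cohomology of the total complex of $C^\bullet(Y_\bullet,E)$. This is a $\delta$-functor, and $T^0(E)=H^0(\Pi,E)$ by Lemma~\ref{lem:desc}. A $1$-cocycle has two components. The one in $C^1(Y_0,E)$ defines a regular singular extension of $\sO$ by $h^*E$, with fibres $\omega_z(E)\oplus k$. The one in $C^0(Y_1,E)$ is a descent datum on this extension. By Lemma~\ref{lem:desc} we obtain $E\subset E'$ in $\sT$. With coefficients in $E'$, the cocycle is the coboundary of $z\mapsto(0,1)$. So Claim~\ref{claim:delta} applies, and for $i\le2$,
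\[ \dim H^i(\Pi,E)\le\sum_{a+b=i}\dim H^b_{\rs}(Y_a,E). \]
The terms with $b=0$ are linearly bounded. So are those with $a=0$, by Proposition~\ref{prop:good}. This settles $i=1$, for every $X$. As inflation is injective on $H^1$, it follows that $H^1_{\rs}$ is linearly bounded on every scheme of finite type. Applied to $Y_1$, this settles $i=2$.
\end{proof}

Theorem~\ref{thm:main} is the case of the following result in which $\Lambda$ consists of all loops.

\begin{thm}\label{thm:general}
Let $\Lambda$ be any class of loops of $X$. Let $\Pi^\Lambda$ be the Tannaka group of those $E\in\sT$ which are split on every loop in $\Lambda$. Then $\Pi^\Lambda_K$ is finitely presented.
\end{thm}

\begin{proof}
We shall find finitely many elements of $\Pi(k)$ which act trivially on $E\in\sT$ exactly when $E$ is split on $\Lambda$. They then normally generate the kernel of $\Pi\to\Pi^\Lambda$, also over $K$. Adding lifts of them to the relations given by Proposition~\ref{prop:Pi} finishes the proof.

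We first partition $X$ into finitely many integral locally closed subschemes $U$, each equipped with the following data.
\begin{itemize}
\item[(i)] A good compactification $\tilde U\subset\bar U$ with an action of a finite group $\Gamma$, such that the stabilizer of a point preserves each boundary component through it.
\item[(ii)] A $\Gamma$-invariant morphism $\tilde U\to X$ which factors through $Y$.
\item[(iii)] A $\Gamma$-stable open $U^\circ\subset\tilde U$ on which $\Gamma$ acts freely, such that $U^\circ/\Gamma$ maps to $U$ by a finite universal homeomorphism.
\end{itemize}
By noetherian induction, it suffices to find such a $U$ open in a given integral affine subscheme. Normalize this subscheme in a finite normal extension of its function field over which $Y$ has a point. Shrink it so that the normalization maps to $Y$. De Jong's equivariant alteration theorem \cite[Theorem~7.3]{dJ96} now gives (i) and (ii), with $\Gamma$ acting faithfully and $k(\tilde U)^\Gamma$ purely inseparable over the original function field. Then (iii) holds over a dense open $U$.

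For $E\in\sT$, the pullback to $\tilde U$ is regular singular and $\Gamma$-equivariant. Consider the finitely many triples $\sigma=(U,g,S)$, where $g\in\Gamma$ has $p$-power order and $S$ is a connected component of $\bar U^g$. Choose $y_\sigma\in S(k)$. Then $g$ is an automorphism of the fibre functor $\Psi_{y_\sigma}$ on $\sT$. Identifying this functor with $\omega_x$, we obtain an element $\gamma_\sigma\in\Pi(k)$.

Let $\lambda:\Spec L\to X$ be a loop, with $L=k'((t))$. It factors through some $U$. Replacing $L$ by $L^{1/p^e}$ does not affect splitness, since $F^*$ is an equivalence. So we may assume that $\lambda$ lifts to $U^\circ/\Gamma$. We get a Galois extension $L'/L$ with group $I\subset\Gamma$, and an $I$-equivariant map $\Spec L'\to U^\circ$. Its centre $y\in\bar U(k')$ is fixed by $I$. Let $P\subset I$ be the wild inertia group. Let $\Sigma(\lambda)$ be the set of triples $(U,g,S)$ with $g\in P$ and $y\in S(k')$. It does not depend on $E$.

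Pull back the decomposition \eqref{eq:can} at $y$ to $L'$. Each $\sL_\alpha$ becomes an object of rank one, with its unique $P$-equivariant structure. Hence $E_{L'}$ is split, and
\[ \Psi(E_{L'})\cong\Psi_y(E_{k'}) \]
as representations of $P$. By Claim~\ref{claim:wild}, $\lambda^*E$ is split exactly when every $g\in P$ acts trivially on $\Psi_y(E_{k'})$. By Lemma~\ref{lem:const} over $k'$, we may test this at $y_\sigma$ instead of $y$, where $\sigma=(U,g,S)\in\Sigma(\lambda)$. There the representation is $\Psi_{y_\sigma}(E)\otimes k'$.

So $\lambda^*E$ is split if and only if $\gamma_\sigma$ acts trivially on $E$ for all $\sigma\in\Sigma(\lambda)$. The elements $\gamma_\sigma$, for $\sigma$ in the finite set $\bigcup_{\lambda\in\Lambda}\Sigma(\lambda)$, are the ones we were looking for.
\end{proof}

\section{Remarks}\label{sec:rmk}

\subsection{Sharpness}
On $\G_m$, the bundles $\sO t^\alpha$ with $\alpha\in\Z_p/\Z$ give $2^{\aleph_0}$ distinct characters of $\pi^{\rs}(\G_m)$. A finitely generated group over $K$ has at most $|K|$ characters. So Theorem~\ref{thm:main} fails for every $K$ with $|K|<2^{\aleph_0}$.

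The condition of regular singularity cannot be dropped, since $\pi_0(\pi^{\str}(\mathbb A^1))=\pi_1(\mathbb A^1)$ is not finitely generated.

The relations cannot in general be chosen in the abstract free group. Indeed, $\pi_1^t(\G_m)=\prod_{\ell\ne p}\Z_\ell$ is not the profinite completion of a finitely generated group.

\subsection{Other conditions at infinity}\label{ss:defs}
Tameness along all loops lies between curve-tameness and tameness at all valuations, and these two agree by \cite[\S5]{HS21}. One can also bypass this comparison by taking for $\Lambda$ the loops around the punctures of $k$-curves mapping to $X$. A curve-tame cover is tame along the boundary of $Y$ by \cite[Theorem~4.4]{KS10}, hence along all loops of $Y$ by Abhyankar's lemma. So $\pi_0(\Pi^\Lambda)$ is the curve-tame group used in \cite{ESS22}.

For a smooth variety $X$, Kindler \cite{Kin15} calls $E$ regular singular if it has a logarithmic extension to every good partial compactification. The proof of Proposition~\ref{prop:can} is local on $\bar Y$, and its first step uses only the loops around boundary divisors. It shows that Kindler's condition is equivalent to splitness on the class $\Lambda$ of loops defined by divisorial valuations of $k(X)$. It also shows that the condition implies splitness on every loop centred on a good partial compactification. If $h$ is an alteration, the boundary divisors of $Y$ induce divisorial valuations of $k(X)$, so $h^*E$ is then regular singular. Kindler's group is therefore $\Pi^\Lambda$, and Theorem~\ref{thm:general} applies to it.

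Finally, the case $\Lambda=\emptyset$ treats the bundles whose irregularity is bounded by $h$. It is a pro-algebraic analog, in all dimensions, of the result on curves with ramification bounded in Drinfeld's sense \cite[Theorem~2.5]{ESS22}.

\end{document}
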